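\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=0.5em,topsep=0.5em}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{conjectures}{Nash blowup conjectures}
\newtheorem*{problem}{Realization problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Aaff}{\mathbb A}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\chr}{char}
\newcommand{\NNash}{\overline{\Nash}}
\newcommand{\NBl}{\overline{\Bl}}

\title[Prescribing the Nash Blowup]{Prescribing the Nash Blowup\\of an Isolated Singularity}
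\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen and Zuo realized normal affine toric varieties as Nash charts of nonnormal isolated singularities, and deduced that Nash iteration can fail for isolated singularities. We remove the toric hypothesis by two constructions. The first shows that every blowup of affine space centered at a point is the entire Nash blowup of an isolated singularity, up to normalization in positive characteristic. The second shows that, in positive characteristic, every normal singularity occurs on the normalized Nash blowup of an isolated hypersurface singularity of the same dimension. In characteristic zero we prove the second statement with complete intersections in place of hypersurfaces, after multiplying by an affine plane.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We work over an algebraically closed field $k$. Varieties are integral and points are closed. Let $X\subset\Aaff^m$ be a variety of dimension $d$. Its \emph{Nash blowup} $\Nash(X)$ is the closure of
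\[
\{(x,T_xX): x\in X\text{ smooth}\}\subset X\times\operatorname{Gr}(d,m),
\]
together with its projection to $X$. It does not depend on the embedding, so it is defined for all varieties. Its normalization $\NNash(X)$ is the \emph{normalized Nash blowup}. Both operations commute with \'etale base change and leave the smooth locus unchanged. The following statements go back to Semple~\cite{semple}, Nash, and Gonz\'alez-Sprinberg~\cite{gonzalez-sprinberg}; see~\cite{spivakovsky}.

\begin{conjectures}
Every variety becomes smooth after finitely many normalized Nash blowups. If $\chr(k)=0$, the same holds for ordinary Nash blowups.
\end{conjectures}

Nobile proved the ordinary conjecture for curves~\cite{nobile}, and Spivakovsky proved the normalized one for complex surfaces~\cite{spivakovsky}. Duarte, Jeffries, and N\'u\~nez-Betancourt treated normal toric surfaces in positive characteristic~\cite{duarte-prime}. Both conjectures were then disproved by Castillo, Duarte, Leyton-\'Alvarez, and Liendo.

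To state their results, let $P$ be a finitely generated submonoid of a lattice $M\cong\mathbb Z^d$ that generates $M$ as a group. We call $P$ a \emph{pointed semigroup} of rank $d$ if $\Cone(P)$ contains no line, and we put $X_P=\Spec k[P]$. A \emph{chart} of a variety is an affine open subset. The variety to which a Nash blowup is applied is called the \emph{source}.

\begin{lemma}[\cite{counterexamples,ordinary3}]\label{lem:known}
For every $k$ there is a pointed semigroup $P$ of rank $4$ such that $X_P$ is normal and all its iterated normalized Nash blowups are singular. If $\chr(k)=0$, there is a pointed semigroup $P$ of rank $3$ such that all iterated ordinary Nash blowups of $X_P$ are singular.
\end{lemma}

Further toric examples, including hypersurfaces, appear in~\cite{computational,one-step}. In~\cite[Section~4.3]{computational} it was asked whether an isolated singularity can be a counterexample. Chen and Zuo showed that it can~\cite{chen-zuo}. Their Theorem~1 states that every normal $X_P$ is a chart of the Nash blowup of an isolated singularity with normalization $\Aaff^d$, where the blowup is normalized in positive characteristic. These sources are nonnormal. Their Theorem~2 gives normal counterexamples of dimension $4$ by explicit computations with two cyclic quotients. Their work suggests the following question.

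\begin{problem}
Which varieties, and which singularities, arise from the Nash blowup of an isolated singularity? Which arise when the source is also normal?
\end{problem}

Our first result prescribes the whole Nash blowup, and requires no torus action. For a nonzero ideal $I\subset k[x_1,\ldots,x_d]$, write $\Bl_I\Aaff^d$ for its blowup and $\NBl_I\Aaff^d$ for the normalization of that blowup.

\begin{theorem}[Prescribed blowup]\label{thm:blowup}
Let $d\ge1$, and let $I\subset k[x_1,\ldots,x_d]$ be a nonzero ideal. There is an affine variety $X(I)$ with normalization $\Aaff^d$, whose singular locus is the image of $V(I)$, such that:
\begin{enumerate}
\item if $\chr(k)=0$, then $\Nash(X(I))\cong\Bl_I\Aaff^d$;
\item if $\chr(k)>0$, then $\NNash(X(I))\cong\NBl_I\Aaff^d$.
\end{enumerate}
Both are isomorphisms over $X(I)$. In particular, if $V(I)=\{0\}$, then $X(I)$ has exactly one singular point.
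\end{theorem}

For $d\ge2$, every nontrivial projective birational morphism to $\Aaff^d$ that is an isomorphism away from the origin is the blowup of an ideal with $V(I)=\{0\}$. The normalized Nash blowup of a source always factors through the normalization of that source. Thus, for sources obtained by altering $\Aaff^d$ at the origin, Theorem~\ref{thm:blowup} realizes every possible normalized Nash blowup. We show in Appendix~\ref{app:ordinary} that the normalization in~(2) cannot be omitted in any positive characteristic.

Monomial ideals recover~\cite[Theorem~1]{chen-zuo} and extend it to nonnormal toric varieties. This also lowers the dimension of the ordinary counterexample in~\cite{chen-zuo} from four to three.

\begin{corollary}[Toric charts]\label{cor:toric}
For every pointed semigroup $P$ of rank $d\ge2$, there is a variety $X$ with one singular point and normalization $\Aaff^d$ such that the normalization of $X_P$ is a chart of $\NNash(X)$. If $\chr(k)=0$, then $X_P$ is a chart of $\Nash(X)$. Such varieties $X$ give counterexamples to the normalized conjecture for every $d\ge4$, and to the ordinary conjecture for every $d\ge3$.
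\end{corollary}

Our second result has normal sources and allows arbitrary normal singularities. We say that a pointed variety $(Y,y)$ \emph{occurs on} a variety $V$ if $(Y,y)$ and $(V,v)$ have a common \'etale neighborhood for some $v\in V$. An \emph{isolated complete intersection} is an affine variety that has exactly one singular point and is a complete intersection there. In dimension at least two, such a variety is normal and Gorenstein.

\begin{theorem}[Prescribed singularity with a normal source]\label{thm:normal}
Let $Y$ be a normal variety of dimension $d\ge2$, and let $y\in Y$.
\begin{enumerate}
\item If $\chr(k)>0$, there is a hypersurface $X\subset\Aaff^{d+1}$ with exactly one singular point such that $(Y,y)$ occurs on $\NNash(X)$.
\item If $\chr(k)=0$, there is an isolated complete intersection $X$ of dimension $d+2$ such that $(Y\times\Aaff^2,(y,0))$ occurs on $\NNash(X)$.
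\item If $\chr(k)=0$ and $Y$ is open in $\NBl_I\Aaff^d$ with $V(I)=\{0\}$, there is an isolated complete intersection $X$ of dimension $d$ such that $(Y,y)$ occurs on $\NNash(X)$. This applies to every normal $X_P$.
\end{enumerate}
\end{theorem}

The proof does not use resolution of singularities. Together with Lemma~\ref{lem:known}, it gives normal Gorenstein isolated counterexamples to the normalized conjecture in every characteristic and every dimension $d\ge4$. Part~(1) also applies in the dimensions that those examples do not reach.

\begin{corollary}[Reduction to isolated hypersurface singularities]\label{cor:reduction}
Let $\chr(k)>0$ and $d\ge2$. Iterated normalized Nash blowups resolve every variety of dimension $d$ if and only if they resolve every hypersurface in $\Aaff^{d+1}$ with exactly one singular point.
\end{corollary}

Section~\ref{sec:charts} recalls how Nash charts are computed. Section~\ref{sec:construction} defines $X(I)$, and Section~\ref{sec:verification} proves Theorem~\ref{thm:blowup} and Corollary~\ref{cor:toric}. Section~\ref{sec:normal} proves Theorem~\ref{thm:normal} and Corollary~\ref{cor:reduction}. Section~\ref{sec:conclusions} states what remains open in characteristic zero.

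\section{Nash charts}\label{sec:charts}

Let $R$ be a domain of dimension $d$, generated over $k$ by $z_1,\ldots,z_m$, and let $F$ be its fraction field. Fix a nonzero form $\omega\in\Omega^d_{F/k}$. Let $J_R\subset F$ be the $R$-module generated by the quotients
\[
(dh_1\wedge\cdots\wedge dh_d)/\omega,\qquad h_1,\ldots,h_d\in R.
\]
By the chain rule, it suffices to take the $h_i$ among the $z_j$. The next lemma is standard; see~\cite{nobile,oneto-zatini}.

\begin{lemma}\label{lem:chart}
\leavevmode
\begin{enumerate}
\item $\Nash(\Spec R)=\Proj(R\oplus J_R\oplus J_R^2\oplus\cdots)$.
\item Suppose that $dz_1,\ldots,dz_d$ is a basis of $\Omega_{F/k}$, and let $D_1,\ldots,D_d$ be the dual derivations of $F$. Then
\[
U=\Spec R[D_iz_j:1\le i\le d,\ d<j\le m]
\]
is a chart of $\Nash(\Spec R)$. The charts obtained by reordering the generators cover $\Nash(\Spec R)$.
\end{enumerate}
\end{lemma}

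\begin{proof}
The functions $(dz_{i_1}\wedge\cdots\wedge dz_{i_d})/\omega$ are the Pl\"ucker coordinates of the tangent space at a general point. The closure of the graph of the map they define is the blowup of the fractional ideal they generate. This proves~(1).

The $d$-planes that project isomorphically to the first $d$ coordinates form an open affine space in $\operatorname{Gr}(d,m)$. In this affine space the tangent plane has coordinates $D_iz_j$, which proves~(2).
\end{proof}

We call $U$ the \emph{chart of} $z_1,\ldots,z_d$.

\section{A source for a prescribed blowup}\label{sec:construction}

Put $O=k[x_1,\ldots,x_d]$ and $\partial=\partial/\partial x_d$. After a linear change of coordinates, we may assume that $I$ contains a polynomial that is monic in $x_d$. Set
\[
I'=\begin{cases}
I,&\chr(k)=0,\\
(g^p:g\in I),&\chr(k)=p>0,
\end{cases}
\]
and define
\begin{equation}\label{eq:source}
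R_I=\{h\in O:\partial h\in I'\},\qquad X(I)=\Spec R_I.
\end{equation}
Since $I'$ is an ideal, the Leibniz rule shows that $R_I$ is a subalgebra of $O$ and that
\begin{equation}\label{eq:contains}
k[x_1,\ldots,x_{d-1}]+(I')^2\subset R_I.
\end{equation}

\begin{remark}
Two features of~\eqref{eq:source} come from the semigroup in~\cite[Section~3]{chen-zuo}: the source contains all coordinates but one, and $p$-th powers are used in positive characteristic. The differential condition replaces their list of monomials, and it controls all charts at once. For example, if $I=(x_1,x_2)\subset k[x_1,x_2]$ in characteristic zero, then $R_I=k[x_1,x_1x_2,x_2^2,x_2^3]$.
\end{remark}

\section{Proof of the prescribed-blowup theorem}\label{sec:verification}

Write $R=R_I$. We examine the source first and its Nash blowup afterwards.

\subsection{The source and its singular locus}\leavevmode

\begin{enumerate}
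\item \textbf{Finite generation.} The ideal $(I')^2$ contains a polynomial $h$ that is monic of positive degree in $x_d$. Hence $O$ is a finite module over $k[x_1,\ldots,x_{d-1},h]$. By~\eqref{eq:contains}, $R$ is a submodule of this finite module. Thus $R$ is a finitely generated $k$-algebra, and $O$ is finite over $R$.

\item \textbf{Normalization.} For nonzero $g\in(I')^2$ we have $gO\subset R$, so $R_g=O_g$. Therefore $\Aaff^d\to X(I)$ is the normalization, and it is an isomorphism outside the image of $V(I)$.

\item \textbf{Singular locus.} At a point of $V(I)$, the derivative $\partial h$ vanishes for every $h\in R$. The normalization map is not an immersion there, so the image of the point is nonnormal. The singular locus of $X(I)$ is therefore exactly the image of $V(I)$.
\end{enumerate}

\subsection{Identifying the Nash blowup}

Take $\omega=dx_1\wedge\cdots\wedge dx_d$. Then $J_R$ is generated by the Jacobian determinants of $d$-tuples in $R$.

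\begin{enumerate}
\item \textbf{Two inclusions.} The last column of such a determinant has entries $\partial h_i\in I'$, and all other entries lie in $O$. The determinant of $(x_1,\ldots,x_{d-1},h)$ is $\partial h$. Hence
\begin{equation}\label{eq:inclusions}
\partial R\subset J_R\subset I'.
\end{equation}

\item \textbf{Characteristic zero.} Every $g\in I$ equals $\partial h$ for some $h\in O$, and this $h$ belongs to $R$. By~\eqref{eq:inclusions}, $J_R=I$. The graded rings $R\oplus I\oplus I^2\oplus\cdots$ and $O\oplus I\oplus I^2\oplus\cdots$ agree in positive degrees, so they have the same $\Proj$. Lemma~\ref{lem:chart} now gives $\Nash(X(I))\cong\Bl_I\Aaff^d$.

\item \textbf{Positive characteristic.} For $g\in I$ we have $g^p=\partial(x_dg^p)\in\partial R$. By~\eqref{eq:inclusions}, $J_RO=I'$. Since $O$ is the normalization of $R$, the normalized blowup of $J_R$ is that of $I'$. If $g_1,\ldots,g_n$ are nonzero generators of $I$, the charts of the blowups of $I'$ and $I$ have coordinate rings
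\[
O[(g_1/g_i)^p,\ldots,(g_n/g_i)^p]\subset O[g_1/g_i,\ldots,g_n/g_i].
\]
These inclusions are finite and birational. Hence $\NNash(X(I))\cong\NBl_I\Aaff^d$.
\end{enumerate}

This proves Theorem~\ref{thm:blowup}.

\subsection{Toric charts}

The interior basis and the shift $u$ in the next lemma follow~\cite[Section~3]{chen-zuo}. We write $\chi^m$ for the monomial with exponent $m$.

\begin{lemma}\label{lem:toric}
Let $P\subset M$ be a pointed semigroup of rank $d\ge2$, with minimal generating set $H$. There is a basis $v_1,\ldots,v_d$ of $M$, contained in $P\setminus H$ and interior to $\Cone(P)$. With $x_i=\chi^{v_i}$, there is a monomial ideal $I\subset O$ such that $V(I)=\{0\}$ and $X_P$ is a chart of $\Bl_I\Aaff^d$.
\end{lemma}

\begin{proof}
The conductor of $k[P]$ contains a monomial, so $P$ contains a translate of $\Cone(P)\cap M$. Consequently, if $v$ is an interior lattice point and $m\in M$, then $m+nv$ is interior and lies in $P\setminus H$ for all large $n$.

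Extend a primitive interior vector $v_1$ to a basis of $M$. Add large multiples of $v_1$ to $v_2,\ldots,v_d$, and then add a large multiple of the new $v_2$ to $v_1$. This gives the required basis.

Let $u$ be a positive multiple of $v_1+\cdots+v_d$ such that every $u+h$, with $h\in H$, has positive coordinates in this basis. Choose $n$ with $nv_i-u\in P$ for all $i$, and put
\[
I=\bigl(\chi^u,\ \chi^{u+h}\ (h\in H),\ x_1^n,\ldots,x_d^n\bigr).
\]
Then $V(I)=\{0\}$ and $O[I/\chi^u]=k[P]$.
\end{proof}

The first two assertions of Corollary~\ref{cor:toric} follow by taking $X=X(I)$. Both kinds of Nash blowup commute with products by affine spaces. For the last assertion, apply the first two to the semigroups of Lemma~\ref{lem:known}, multiplied by copies of $\mathbb Z_{\ge0}$.

\section{Normal sources with isolated singularities}\label{sec:normal}

We first construct a source with the desired chart, allowing its singularities to be nonisolated. We then perturb its equations to make them isolated. The perturbation preserves the chosen germ provided that, near this germ, all the bad behavior lies over a single point.

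\subsection{Perturbing the source}

\begin{lemma}\label{lem:perturb}
In the situation of Lemma~\ref{lem:chart}(2), assume $2\le d<m$, and let $y\in U$ lie over the origin of $\Aaff^m$. Suppose that a nonzero $f\in R$ vanishes at the origin and satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $dz_1,\ldots,dz_d$ generate $\Omega_{R_f/k}$;
\item in a neighborhood of $y$, the zero set of $f$ in $U$ lies over the origin.
\end{enumerate}
Then there are an isolated complete intersection $X\subset\Aaff^m$ of dimension $d$, an \'etale neighborhood $U'$ of $(U,y)$, and an unramified morphism $U'\to\Nash(X)$. Moreover, if $\overline y$ is a point over $y$ in the normalization $\overline U$, then $(\overline U,\overline y)$ occurs on $\NNash(X)$.
\end{lemma}

\begin{proof}
Put $c=m-d$. Let $\mathfrak p$ and $\mathfrak n$ be the ideals of $\Spec R$ and of the origin in $\Aaff^m$. Let $\Spec B\subset U$ be an affine neighborhood of $y$ on which~(b) holds.

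\begin{enumerate}
\item \textbf{Equations.} Consider the map
\[
(\mathfrak p/\mathfrak p^2)_f\longrightarrow R_f^{\,c},\qquad
E\longmapsto\Bigl(\frac{\partial E}{\partial z_{d+1}},\ldots,\frac{\partial E}{\partial z_m}\Bigr).
\]
Its cokernel is $\Omega_{R_f/k}/(dz_1,\ldots,dz_d)$, which is zero by~(a). Clearing denominators, we find $e\ge1$ and $E_1,\ldots,E_c\in\mathfrak p$ such that, in $R$,
\begin{equation}\label{eq:diagonal}
\Bigl(\frac{\partial E_l}{\partial z_{d+j}}\Bigr)_{l,j}=f^e\cdot\mathrm{Id}.
\end{equation}

\item \textbf{Constants.} By~(a), $\Spec R_f$ is smooth and \'etale over $\Aaff^d$. Thus $\Spec B_f$ is open in it, and the derivations $D_i$ preserve $B_f$. Choose $b$ with $f^bD_i(B)\subset B$ for all $i$, and put $L=\max(e+1,b+3)$. By~(b) and the Nullstellensatz, there is $n$ such that
\begin{equation}\label{eq:order}
\mathfrak n^nB\subset f^{e+L+1}B.
\end{equation}

\item \textbf{The new source.} Choose general polynomials $G_1,\ldots,G_c\in\mathfrak n^n$ of degree at most $n+1$. At a point where $z_i\ne0$, the polynomials $z_i^n,z_i^nz_1,\ldots,z_i^nz_m$ span all first-order jets. Fix a nonzero point, and consider the tuples $(G_l)$ for which all $E_l+G_l$ vanish there with linearly dependent differentials. These tuples form a set of codimension $c+(m-c+1)=m+1$. As the point varies in dimension $m$, a general tuple avoids all these sets.

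The scheme defined by the $E_l+G_l$ is therefore smooth of dimension $d$ away from the origin. It contains the origin, and all its components have dimension at least $d$. So it is a complete intersection, and it is normal by Serre's criterion because $d\ge2$. Let $X$ be its connected component containing the origin.

\item \textbf{A map to the new source.} We use Newton's method in the form familiar from Tougeron's implicit function theorem~\cite{tougeron}. Introduce variables $\xi_1,\ldots,\xi_c$, and put
\[
z'_i=z_i\quad(i\le d),\qquad z'_{d+j}=z_{d+j}+f^L\xi_j\quad(j\le c).
\]
Every $z'_j$ lies in $\mathfrak nB[\xi]$. Taylor expansion, together with~\eqref{eq:diagonal}, \eqref{eq:order}, and $2L\ge e+L+1$, gives
\[
(E_l+G_l)(z')=f^{e+L}\bigl(\xi_l+fH_l(\xi)\bigr),\qquad H_l\in B[\xi].
\]
The equations $\xi_l+fH_l(\xi)=0$ define a subscheme of $\Spec B[\xi]$ containing $y'=(y,0)$. Their Jacobian matrix with respect to $\xi$ is the identity at $y'$. Hence a connected affine neighborhood $U'=\Spec B'$ of $y'$ in this subscheme is \'etale over $U$, and $z'$ defines a morphism $U'\to X$.

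\item \textbf{The lift to the Nash blowup.} The derivations $f^bD_i$ extend uniquely to the \'etale algebra $B'$. Thus
\[
D_i(f^L\xi_j)\in f^{L-b-1}B'\subset f^2B'.
\]
It follows that $\psi'=(z'_j,D_iz'_j)$ is a morphism from $U'$ to $\Aaff^m\times\operatorname{Gr}(d,m)$, congruent modulo $f^2$ to $\psi=(z_j,D_iz_j)$.

Where $f\ne0$, the map $(z'_1,\ldots,z'_d)$ is \'etale. So on a dense open subset of $U'$, the morphism $z'$ lands in the smooth locus of $X$, and the vectors $D_iz'$ span the tangent space. Since $U'$ is reduced, $\psi'$ factors through $\Nash(X)$.

The morphism $\psi$ is unramified, being an \'etale map followed by an embedding. As $f(y')=0$, the morphisms $\psi$ and $\psi'$ have the same differential at $y'$. After shrinking $U'$, the morphism $\psi'$ is unramified.

\item \textbf{Conclusion.} The map $z'$ contracts $V(f)$, which has dimension $d-1\ge1$ at $y'$. The unramified map $\psi'$ does not. Hence $\Nash(X)\to X$ is not an isomorphism, and the origin is a singular point of $X$.

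Near $y'$, an unramified morphism factors as a closed immersion $U'\to V$ followed by an \'etale morphism $V\to\Nash(X)$~\cite[18.4.7]{ega}. Both $U'$ and $V$ are reduced of pure dimension $d$, so $U'$ is a union of irreducible components of $V$. Its normalization is then open in the normalization of $V$. Normalization commutes with \'etale base change, which proves the last assertion.\qedhere
\end{enumerate}
\end{proof}

\subsection{Positive characteristic}

Assume $\chr(k)=p>0$. We prove Theorem~\ref{thm:normal}(1). The construction uses the classical fact that the gradient of $\sum x_i^{p+1}$ is the Frobenius map~\cite{wallace}. It also uses $p$-th powers to alter a map without creating new ramification away from their zeros, a device familiar from~\cite{kedlaya}.

\medskip\noindent\textbf{Coordinates on $Y$.}
We may assume that $Y=\Spec S$. Choose a Noether normalization $O=k[x_1,\ldots,x_d]\subset S$ with separable extension of fraction fields. After a translation, $x(y)=(1,0,\ldots,0)$. Let $\Sigma\subset Y$ be the finite fiber of $x$ containing $y$.

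Choose $t\in S$ generating the field extension. After adding a constant, $t$ vanishes nowhere on $\Sigma$. Let $\delta\in O$ be $x_d$ times the discriminant of the minimal polynomial of $t$. Then $\delta$ vanishes on $\Sigma$, and $S_\delta=O_\delta[t]$ is \'etale over $O_\delta$. The relative Frobenius of an \'etale algebra is an isomorphism, so also
\begin{equation}\label{eq:primitive}
S_\delta=O_\delta[t^p].
\end{equation}

\medskip\noindent\textbf{The preliminary source.}
Put
\[
s=(\delta t)^p,\qquad q=x_1^{p+1}+\cdots+x_d^{p+1},\qquad
z_i=sx_i\quad(i\le d),\qquad z_{d+1}=sq,
\]
and let $R=k[z_1,\ldots,z_{d+1}]\subset S$. The element $Q=z_1^{p+1}+\cdots+z_d^{p+1}$ of $R$ equals $s^{p+1}q$. Hence
\begin{equation}\label{eq:recover}
s^p=\frac{Q}{z_{d+1}},\qquad x_i^p=\frac{z_i^p\,z_{d+1}}{Q}.
\end{equation}
Since $\delta^p$ is a polynomial in the $x_i^p$, we have $Q^n\delta^p\in R$ for some $n$. Define
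\[
f=z_{d+1}\cdot Q\cdot(Q^n\delta^p)\in R.
\]
In $S$, this is a product of positive powers of $\delta$, $t$, and $q$.

\begin{claim}\label{claim:birational}
$R_f=S_f$.
\end{claim}

\begin{proof}
The elements $z_{d+1}$, $Q$, and $\delta^p$ are units of $R_f$. By~\eqref{eq:recover}, $R_f$ contains all $x_i^p$, and it contains $t^{p^2}=s^p/\delta^{p^2}$. Taking $p$-th powers in~\eqref{eq:primitive} shows that $R_f$ contains the $p$-th power of every element of $S_\delta$.

In particular $s,t^p\in R_f$. The element $s$ is a unit because $s^p$ is one, so $x_i=z_i/s\in R_f$. Now~\eqref{eq:primitive} gives $S\subset R_f$.
\end{proof}

\medskip\noindent\textbf{The selected chart.}
Since $ds=0$, we have
\[
dz_i=s\,dx_i\quad(i\le d),\qquad dz_{d+1}=\sum_{i=1}^d x_i^p\,dz_i.
\]
The chart of $z_1,\ldots,z_d$ is therefore
\[
U=\Spec R[x_1^p,\ldots,x_d^p].
\]
The morphism $\pi:Y\to U$ is finite, because $S$ is finite over $k[x_1^p,\ldots,x_d^p]$. It is birational by Claim~\ref{claim:birational}. Thus $Y$ is the normalization of $U$.

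\medskip\noindent\textbf{Conclusion.}
We check the hypotheses of Lemma~\ref{lem:perturb} at $\pi(y)$. Since $\delta(y)=0$, this point lies over the origin and $f$ vanishes there. Condition~(a) holds because $R_f=S_f$ is \'etale over $O$ and $s$ is a unit in it.

The fiber $\pi^{-1}(\pi(y))$ is contained in $\Sigma$, where $tq\ne0$. So the closed set $\pi(V(tq))$ does not contain $\pi(y)$. Outside this closed set, the zero set of $f$ is the image of $V(\delta)$, on which every $z_j$ vanishes. This is condition~(b).

Lemma~\ref{lem:perturb}, with $m=d+1$, gives the required hypersurface.

\subsection{Characteristic zero}

Assume $\chr(k)=0$. We prove the remaining parts of Theorem~\ref{thm:normal}. For part~(2), two auxiliary variables take the place of the $p$-th powers.

\medskip\noindent\textbf{The preliminary source.}
Let $Y=\Spec S$, with $S$ generated by $g_1,\ldots,g_r$. Choose $x_1,\ldots,x_d\in S$ and a nonzero $\delta\in S$ such that $\delta(y)=0$ and the $dx_i$ generate $\Omega_{S_\delta/k}$. Put $s=\delta t_1\in S[t_1]$. The differentials of
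\[
z_1=sx_1,\quad\ldots,\quad z_d=sx_d,\quad z_{d+1}=s
\]
form a basis of the differentials of $S[t_1]_s$. Indeed, their span contains each $dx_i$, hence $d\delta$, and hence $dt_1$. Let $D_1,\ldots,D_{d+1}$ be the dual derivations, and choose $n\ge1$ such that every $s^nD_i$ preserves $S[t_1]$.

Set $z_{d+2}=u=s^nt_2$ and
\[
R=k[z_1,\ldots,z_{d+2},\ ug_1,\ldots,ug_r,\ ut_1,\ ut_2]\subset S[t_1,t_2].
\]
Then $R_u=S[t_1,t_2]_u$, and $dz_1,\ldots,dz_{d+2}$ is a basis of its differentials.

\medskip\noindent\textbf{The selected chart.}
The dual derivations are the extensions of $D_1,\ldots,D_{d+1}$ that kill $u$, together with $D_{d+2}=s^{-n}\partial/\partial t_2$. For $i\le d+1$ and $g\in S[t_1]$, the elements
\[
D_i(ug)=t_2s^nD_ig,\qquad D_i(ut_2)=-ns^{n-1}t_2^2D_is
\]
belong to $S[t_1,t_2]$. Moreover,
\[
D_{d+2}(ug)=g,\qquad D_{d+2}(ut_2)=2t_2.
\]
The chart of $z_1,\ldots,z_{d+2}$ is therefore $\Spec S[t_1,t_2]=Y\times\Aaff^2$.

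\medskip\noindent\textbf{Conclusion.}
Apply Lemma~\ref{lem:perturb} in dimension $d+2$, with $f=u$, at the point $(y,1,1)$. We have checked~(a). Near this point the zero set of $u$ is $V(\delta)$, and every listed generator of $R$ is divisible by $\delta$. This gives~(b). A translation of $\Aaff^2$ completes the proof of part~(2).

\medskip\noindent\textbf{Points on blowups of affine space.}
For part~(3), we may assume that $y$ lies over the origin, since otherwise it is smooth and occurs on any variety of dimension $d$. Its image lies in a chart $U=\Spec O[I/g]$ of $\Bl_I\Aaff^d$, with $0\ne g\in I$.

Choose $h\in R_I$ with $\partial h=g$ and $h(0)=0$. Complete $x_1,\ldots,x_{d-1},h$ to a list of generators of $R_I$ vanishing at the origin. By Section~\ref{sec:verification}, $U$ is the chart of these first $d$ generators.

Take $f=g^2\in R_I$. Then $(R_I)_f=O_g$, and~(a) holds because the Jacobian determinant of $(x_1,\ldots,x_{d-1},h)$ is $g$. On $U$ the element $g$ generates $I$, and $V(I)=\{0\}$, so~(b) holds. Lemma~\ref{lem:perturb} proves the first assertion of part~(3). The toric case follows from Lemma~\ref{lem:toric}.

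\subsection{Reduction to hypersurfaces}

We prove Corollary~\ref{cor:reduction}. Only one implication needs an argument, so suppose that the stated hypersurfaces are all resolved. Any variety becomes normal after one step, so it suffices to treat a normal variety $Y$ of dimension $d$.

Let $W_n\subset Y$ be the set over which the $n$-th normalized Nash blowup is smooth. These sets are open by properness, and they increase with $n$. For $y\in Y$, choose $X$ as in Theorem~\ref{thm:normal}(1). If $X$ is resolved in $n+1$ steps, then $y\in W_n$ by compatibility with \'etale base change. Thus the $W_n$ cover $Y$, and quasi-compactness gives $Y=W_n$ for some $n$.

\section{Conclusions and open questions}\label{sec:conclusions}

Theorem~\ref{thm:blowup} determines the normalized Nash blowups of the sources obtained by altering affine space at one point: they are exactly the normalized blowups centered at that point. In positive characteristic, Theorem~\ref{thm:normal} settles the local realization problem for the normalized blowup. Every normal singularity of dimension at least two occurs, and the source has the least possible embedding dimension.

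In characteristic zero the local problem is not fully settled. We do not know whether the factor $\Aaff^2$ in Theorem~\ref{thm:normal}(2) can always be removed. There is a concrete necessary condition. Suppose that $y\in\NNash(X)$ lies over an isolated singular point at the origin, and over the chart of $z_1,\ldots,z_d$. Then, near $y$, the map $(z_1,\ldots,z_d)$ is \'etale outside its fiber over $0$. Does every normal singularity in characteristic zero admit such a map to $\Aaff^d$, \'etale locally?

\appendix
\section{The ordinary blowup in positive characteristic}\label{app:ordinary}

Chen and Zuo obtained certain toric charts on the ordinary Nash blowup in positive characteristic, and noted an obstruction to their particular construction~\cite[Appendix~A]{chen-zuo}. For the global statement of Theorem~\ref{thm:blowup} there is an obstruction to every construction, toric or not. It is an elementary form of the fact that the Cartier operator kills exact forms.

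\begin{proposition}\label{prop:ordinary}
Let $\chr(k)=p>0$ and $d\ge3$. There is a monomial ideal $I\subset O$ with $V(I)=\{0\}$ that has the following property. If $R\subset O$ is any subalgebra containing a power of the ideal $(x_1,\ldots,x_d)$, then $\NBl_I\Aaff^d\to\Spec R$ is not the ordinary Nash blowup.
\end{proposition}

\begin{proof}
Let $M=\mathbb Z^d$. Every nonzero class of $M/pM$ contains a primitive vector $v$. Given $w\in M$ not parallel to $v$, choose an integral linear form $\ell$ with $\ell(w)=0<\ell(v)$. The vectors $v+np\,\ell(v)w$ are images of $v$ under integral transvections. They are therefore primitive. They lie in the class of $v$, and their directions tend to that of $w$. So the primitive vectors in each nonzero class have dense directions.

Since $d\ge3$, there are full-dimensional pointed cones with arbitrarily many extremal rays. Perturbing these rays, we obtain a rational cone $K$ whose primitive ray generators represent every nonzero class. Apply Lemma~\ref{lem:toric} to $P=K\cap M$. Then $X_P$ is a chart of $Y=\NBl_I\Aaff^d$. Let $y$ be its torus-fixed point, with maximal ideal $\mathfrak m\subset\mathcal O_{Y,y}$. The monomials $\chi^h$, for $h\in H$, form a basis of $\mathfrak m/\mathfrak m^2$. The set $H$ meets every nonzero class of $M/pM$, and every $x_i$ lies in $\mathfrak m^2$.

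Suppose that $Y\to\Spec R$ is the Nash blowup. Choose generators $z_1,\ldots,z_m$ of $R$ without constant term, ordered so that $y$ lies in the chart of $z_1,\ldots,z_d$. Let $W$ be the $k$-span of $1$ and the $D_iz_j$. Since all $z_j$ lie in $\mathfrak m^2$, Lemma~\ref{lem:chart} shows that
\begin{equation}\label{eq:span}
W\cap\mathfrak m\ \text{ spans }\ \mathfrak m/\mathfrak m^2.
\end{equation}

Put $\omega=dz_1\wedge\cdots\wedge dz_d$ and $\eta=\bigwedge_i dx_i/x_i$. The torus of $Y$ maps isomorphically to an open subset of the smooth locus of $\Spec R$. So $\omega$ has no zero or pole on the part of the torus lying in the chosen chart. Near $y$, the divisor of $\omega/\eta$ is thus torus-invariant and Cartier. Hence
\[
\omega=\varepsilon\chi^\mu\eta
\]
for some $\mu\in M$ and some unit $\varepsilon\in\mathcal O_{Y,y}$.

For $g\in W$, the form $g\omega$ is a linear combination of products $dz_{j_1}\wedge\cdots\wedge dz_{j_d}$. We have
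\[
d\chi^{m_1}\wedge\cdots\wedge d\chi^{m_d}=\det(m_1,\ldots,m_d)\,\chi^{m_1+\cdots+m_d}\,\eta,
\]
and the determinant vanishes in $k$ whenever $m_1+\cdots+m_d\in pM$. Therefore $g\varepsilon$ is a Laurent polynomial with no exponent in $-\mu+pM$. Being regular at $y$, it lies in $k[P]$.

Taking $g=1$ shows that $\mu\notin pM$, because $\varepsilon$ has a nonzero constant term. Choose $h\in H$ congruent to $-\mu$ modulo $pM$. For $g\in W\cap\mathfrak m$ we have $g\varepsilon\equiv\varepsilon(y)g\pmod{\mathfrak m^2}$. So the class of $g$ in $\mathfrak m/\mathfrak m^2$ has no $\chi^h$-component. This contradicts~\eqref{eq:span}.
\end{proof}

\end{document}
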